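\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathcal U}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}

\begin{document}

\title[Free companions of Bass units]{Free companions of Bass units in integral group rings of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
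Let $u$ be a Bass unit based on an element $a$ of a finite group $G$, and suppose that no positive power of $u$ is central in $\Z G$. Gon\c{c}alves and del R\'io conjectured that, if $a$ has prime order, then suitable powers of $u$ and of some Bass or bicyclic unit $v$ generate a free group of rank two. We prove the conjecture and extend it to elements of prime power order. For $a$ of arbitrary order we obtain the same conclusion outside one explicit configuration, and in that configuration we obtain it with $v$ a product of commuting bicyclic units. The proof combines a freeness criterion for operators of rank one with a classification of the minimal groups in which $a$ has a conjugate other than $a$ and $a\inv$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a finite group and $\U(\Z G)$ is the unit group of its integral group ring. By theorems of Sehgal \cite{Se} and of Hartley and Pickel \cite{HP}, $\U(\Z G)$ has a non-abelian free subgroup unless $G$ is abelian or a Hamiltonian $2$-group. Explicit free generators were found later by Marciniak and Sehgal \cite{MS} and by Ferraz \cite{Fe}. They come from the following two families.

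For a subgroup $L$ of $G$ let $\widehat L$ be the sum of its elements, and write $\widehat g$ when $L=\GEN g$. If $a\in G$ has order $N$ and $k,m$ are positive integers with $k^m\equiv1\bmod N$, then
$$u_{k,m}(a)=(1+a+\dots+a^{k-1})^m+\frac{1-k^m}{N}\,\widehat a$$
is a \emph{Bass unit based on $a$} \cite{Ba}. The \emph{bicyclic units} are the elements $1+(g-1)h\widehat g$ and $1+\widehat gh(g-1)$ with $g,h\in G$. We shall also meet the units
\begin{equation}\label{General}
1+(g-1)h\widehat L\qquad(g\in L\le G,\ h\in G),
\end{equation}
which were considered in \cite{GR08}. Splitting $L$ into left cosets of $\GEN g$ expresses (\ref{General}) as a product of commuting bicyclic units.

Call a unit $v$ a \emph{free companion} of a unit $u$ if $u^n$ and $v^n$ are free generators of a free group of rank two for some $n\ge1$. A unit with a free companion has infinite order modulo the center. Gon\c{c}alves and del R\'io proposed a converse.

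\begin{conjecture}[\cite{GR11}]\label{Conj}
If a Bass unit is based on an element of prime order and has infinite order modulo the center of $\U(\Z G)$, then some Bass unit or bicyclic unit is a free companion of it.
\end{conjecture}

They proved this for solvable groups and reduced the general case to simple groups. Gon\c{c}alves, Guralnick and del R\'io \cite{GGR} reduced it further to elements of prime order $p$ in $\PSL(2,q)$. They settled the cases $p=5$, $q$ even and $q+1=2p$, and, by computer, $q<10000$. We know of no later progress on the remaining odd $q$. The recent work \cite{JTT} constructs many ping-pong partners for finite subgroups of $\U(\Z G)$ by density arguments, but these are not required to be single Bass or bicyclic units.

In this paper we prove Conjecture~\ref{Conj}, and we treat elements of every order along with it. As in \cite{GGR}, the \emph{dihedralizer} of $a$ is $D_G(a)=\{x\in G:a^x=a^{\pm1}\}$. We call $a$ \emph{critical} in $G$ if $D_G(a)$ is a maximal subgroup of $G$ and is the only one containing $a$. If $D_G(a)\ne G$, then $a$ is critical in any subgroup $H$ that is minimal subject to $a\in H\ne D_H(a)$. The critical elements of prime order $p>3$ in simple groups are determined in \cite[Theorem~1]{GGR}. In Section~\ref{SecCritical} we remove both restrictions.

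\begin{theorem}\label{Critical}
Let $a$ be a critical element of $G$ of order at least $5$. Put $C=C_G(a)$, $D=D_G(a)$ and $Z=Z(G)$. Then one of the following holds.
\begin{enumerate}
\item[(I)] $C$ is abelian and normal, and either $C=D$ has prime index, or $G/C$ is cyclic of order $4$ and $[G:D]=2$.
\item[(II)] $G/Z=\overline P\rtimes\GEN{aZ}$ and $D=\GEN aZ$, where $\overline P$ is an elementary abelian $p$-group on which $\GEN{aZ}\ne1$ acts faithfully and irreducibly.
\item[(III)] $C\ne D$, the group $G/Z$ is $\PSL(2,q)$ with $q\ge4$ or $\PGL(2,q)$ with $q\ge3$, and $C/Z$ is a non-split torus with normalizer $D/Z$.
\end{enumerate}
\end{theorem}

One configuration inside type II behaves differently from the rest. Let $a$ have order $N$. We call $u_{k,m}(a)$ \emph{exceptional} if there are a prime $p\mid N$ and a $p$-subgroup $Q$ of $G$ normalized by $a$ such that
\begin{enumerate}
\item[(E1)] $k\equiv\pm1\bmod N/p$;
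\item[(E2)] $a^{N/p}$ lies in the derived subgroup $Q'$;
\item[(E3)] the order $s$ of the automorphism of $Q$ induced by $a$ divides $p^d+1$ for some $d\ge2$, but does not divide $p+1$.
\end{enumerate}
Our main result is the following.

\begin{theorem}\label{Main}
Let $a$ be an element of order $N$ of a finite group $G$, and let $u=u_{k,m}(a)$. The following are equivalent.
\begin{enumerate}
\item $u$ has infinite order modulo the center of $\U(\Z G)$.
\item $k\not\equiv\pm1\bmod N$ and $D_G(a)\ne G$.
\item $u$ has a free companion which is a Bass unit or is of the form (\ref{General}).
\end{enumerate}
If these conditions hold and $u$ is not exceptional, then $u$ has a free companion which is a Bass unit or a bicyclic unit.
\end{theorem}

Condition (E3) implies that $s\ge5$, $p\nmid s$, $s\mid N/p$ and $s\nmid p-1$. In a supersolvable group, an automorphism of order prime to $p$ induced on a $p$-subgroup has order dividing $p-1$. Hence Theorem~\ref{Main} gives

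\begin{corollary}\label{Cor}
Conjecture~\ref{Conj} is true. More generally, a Bass unit $u_{k,m}(a)$ of infinite order modulo the center has a Bass unit or a bicyclic unit as a free companion in each of the following cases:
\begin{enumerate}
\item the order $N$ of $a$ is a prime power;
\item $k\not\equiv\pm1\bmod N/p$ for every prime $p\mid N$;
\item $k=2$ or $k=3$;
\item $G$ is supersolvable, or all its Sylow subgroups are abelian.
\end{enumerate}
\end{corollary}

We do not decide whether a single Bass or bicyclic unit always suffices for an exceptional unit. An example of such a unit is $u_{4,m}(a)$ with $a$ of order $15$ in $3^{1+4}\rtimes C_5$.

Section~\ref{SecStrategy} contains the freeness criteria. They are applied to types I and II in Section~\ref{SecSolvable} and to type III in Section~\ref{SecLinear}. The groups left open in \cite{GGR} need only Section~\ref{SecStrategy} and Lemma~\ref{Projective}. Thus Conjecture~\ref{Conj} also follows from these and the reductions of \cite{GR11,GGR}, without Theorem~\ref{Critical}.

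\section{Critical elements in finite groups}\label{SecCritical}

Here we prove Theorem~\ref{Critical}. We keep its notation and put $A=\GEN a$. Related classifications for elements of prime power order appear in \cite{GTT}, but we do not use them.

\begin{lemma}
If $D$ is normal in $G$, then {\rm(I)} holds.
\end{lemma}

\begin{proof}
Now $D$ is the dihedralizer of every conjugate of $a$, so any two conjugates $b,c$ of $a$ centralize or invert each other. If $b$ inverts $c$, then $c^2\in[\GEN b,\GEN c]\le\GEN b$. Then $b$ both centralizes and inverts $c^2$, so $c^4=1$, which is false. Hence the normal closure $B$ of $a$ is abelian.

The index $[G:D]$ is a prime $r$. For an $r$-element $h\notin D$ we have $G=B\GEN h$. Since $B\le C$, the subgroup $C$ is normal. So it centralizes $B$, and it is abelian because $C/B$ is cyclic. Finally, $G/C$ is a cyclic $r$-group of order $r$ or $2r$.
\end{proof}

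Assume from now on that $D$ is not normal, and let $x\notin D$. The only maximal subgroup containing $a^x$ is $D^x\ne D$. Therefore
\begin{equation}\label{TI}
G=\GEN{a,a^x}\quad\text{and}\quad C\cap C^x=Z\qquad(x\notin D).
\end{equation}

\begin{lemma}
If $C=D$, then {\rm(II)} holds.
\end{lemma}

\begin{proof}
By (\ref{TI}), $G/Z$ is a Frobenius group with complement $C/Z$. By coprime action, $aZ$ normalizes a non-trivial Sylow subgroup of the kernel. Hence it normalizes, and acts irreducibly on, a non-trivial elementary abelian subgroup $\overline P$ of the kernel. The group $\overline P\GEN{aZ}$ is not contained in $D/Z$, so it equals $G/Z$.
\end{proof}

It remains to consider $C\ne D$. Then $a$ is conjugate to $a\inv$, and with (\ref{TI}) this gives
\begin{equation}\label{Real}
[G:G']\le2\quad\text{and}\quad|A\cap Z|\le2.
\end{equation}
For the rest of the section we replace $G,D,C,a$ by their images modulo $Z$. Then $a$ has order at least $3$, and $C\cap C^x=1$ for $x\notin D$. It follows that
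\begin{equation}\label{Norm}
N_G(X)\le D\qquad(1\ne X\le C).
\end{equation}
In particular, we still have $C=C_G(a)$ and $D=D_G(a)=N_G(A)$, and $a$ is still critical. For $x\notin D$ we have $|C\cap D^x|\le2$, and $D\cap D^x$ embeds in the four-group $D/C\times D^x/C^x$.

It suffices to show that $G$ is one of the groups in (III) and that $a$ fixes no point of the projective line. Indeed, the centralizer of such an element of order at least $3$ is a non-split torus.

\medskip
\noindent\emph{Step 1. We may assume that $S=G'$ is non-abelian simple and lies in every non-trivial normal subgroup.}

Suppose that the core $K$ of $D$ is non-trivial. It is elementary abelian of order at most $4$, and $K\not\le C$. So an element of $K$ inverts $a$, whence $a^2\in K$, $|K|=4$ and $a$ has order $4$. By (\ref{Norm}) the normal subgroup $C_G(K)$ lies in $D$, so it equals $K$. As $D$ is not normal, $G/K\cong S_3$. Thus $G\cong S_4\cong\PGL(2,3)$ and $a$ is a $4$-cycle, as required.

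Now let $K=1$. Then $G=MA$ for every normal subgroup $M\ne1$, so $M\ge G'$. Thus $S$ is the only minimal normal subgroup. It contains $a^2\ne1$, so it is non-abelian by (\ref{Norm}). If $S$ is not simple, then $S=T\times T^a$ with $T$ simple, by (\ref{Real}). Let $X$ be a maximal subgroup of $T$ containing the projection of $a^2$. Then $a$ normalizes the non-normal subgroup $X\times X^a$, so $X\le D$. Since $X\cap C=1$, we get $|X|\le2$, which is absurd.

\medskip
\noindent\emph{Step 2. $G$ is not $A_n$ with $n\ge7$.}

If $a$ is an $n$-cycle, then $n$ is odd and $[N_G(A):C]\ge\varphi(n)/2>2$, a contradiction. Otherwise $a$ stabilizes a set $\Delta$ with $4\le|\Delta|<n$. Then $\mathrm{Alt}(\Delta)$ lies in $D$, and hence in $C$. A $3$-cycle $x$ moving at least two points of $\Delta$ satisfies $|\Delta\cap\Delta^x|\ge3$, so $C\cap C^x\ne1$ and $x\in D$. These $3$-cycles generate $A_n$, a contradiction.

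\medskip
\noindent\emph{Step 3. If $|C|$ is even, then $D$ contains an involution $t$ of $C^x$ for some $x\notin D$.}

Suppose not. Let $j$ be the number of involutions of $C$, and let $I$ be the set of their conjugates. Then $|I|=j[G:D]$, and $I\cap D^w\subseteq C^w$ for all $w\in G$.

Suppose that distinct $y,y'\in I$ lie in the same coset $Dx\ne D$. Then $yy'\in D\cap D^y$, so $y$ and $y'$ commute. If $y\in C^w$, then $y'\in D^w$ by (\ref{Norm}), so $y'\in C^w$. Now $yy'$ is an involution of $C^w$ lying in $D$. This forces $w\in D$ and $y\in D$, a contradiction.

Hence $j[G:D]\le j+[G:D]-1$, that is, $j=1$. So the involution of $C$ commutes with none of its other conjugates. By Glauberman's $Z^*$-theorem \cite{Gl}, such an involution is central modulo the largest normal subgroup of odd order. This contradicts Step~1.

\medskip
\noindent\emph{Step 4. The theorem holds if $|C|$ is even.}

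Take $t$ and $x$ as in Step~3. Then $t$ inverts $a$. The group $C_C(t)\le C\cap D^x$ has even order, so it is generated by an involution $z$. By (\ref{Norm}), $\GEN{z,t}$ is a self-centralizing four-group. Hence a Sylow $2$-subgroup $R$ of $G$ is dihedral (possibly of order $4$) or semidihedral \cite[III.11.9, III.14.23]{Hu}.

Suppose that $R$ is semidihedral. If $G\ne S$, then $R\cap S$ is the dihedral maximal subgroup of $R$, because the Sylow $2$-subgroups of $S$ are neither cyclic nor quaternion. Then $S$ contains all involutions of $G$, including $t$ and $ta$, although $a\notin S$. So $G$ is simple. By \cite{ABG}, a simple group with semidihedral Sylow $2$-subgroups is $M_{11}$, $\PSL(3,q)$ or $\PSU(3,q)$ with $q$ odd. In these groups $H=C_G(z)$ satisfies $H/Z(H)\cong\PGL(2,q)$, with $q=3$ for $M_{11}$. This quotient has no non-trivial cyclic normal subgroup. Since $A\le H\le D$, we get $a\in Z(H)$. But $t\in H$ inverts $a$, a contradiction.

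Thus $R$ is dihedral. By \cite{GW}, a group with dihedral Sylow $2$-subgroups and no non-trivial normal subgroup of odd order is a $2$-group, is $A_7$, or has a normal subgroup of odd index isomorphic to $\PSL(2,q)$ or $\PGL(2,q)$ with $q$ odd. By Steps 1 and 2, $G$ is $\PSL(2,q)$ or $\PGL(2,q)$ with $q\ge5$ odd. If $a$ fixed a point, then $D$ would contain a Borel subgroup, and $C$ would contain its unipotent radical $U$. This gives $a\in C_G(U)=U$ and $C=U$, contrary to $|C|$ being even.

\medskip
From now on $|C|$ is odd. Then $a\in S$, so $G$ is simple, and we use the classification of finite simple groups. By (\ref{Norm}), $C$ is a Hall subgroup of $G$. Since $4\nmid|D|$, it follows that
\begin{equation}\label{Four}
4\nmid|N_G(X)|\quad\text{if $X\ne1$ is an $r$-subgroup of $G$ and the prime $r$ divides $|C|$.}
\end{equation}

\noindent\emph{Step 5. $G$ is neither sporadic nor the Tits group.}

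An element $b\in A$ of prime order has centralizer $C$, which has odd order and index $2$ in $N_G(\GEN b)=D$. By \cite{Atlas}, the only class of elements of prime order with these two properties in these groups is $3B$ in $J_3$. The corresponding normalizer has order $486$ and is not maximal.

\medskip
So $G=\mathbf G^\sigma/Z(\mathbf G^\sigma)$, where $\mathbf G$ is a simply connected simple algebraic group of rank $l$ in characteristic $p$, and $\sigma$ is a Steinberg endomorphism. We regard $A_5$ as $\PSL(2,4)$. The standard facts used below can be found in \cite{GLS,MT}. As in \cite{GGR}, the idea is to pass to the normalizer of a maximal torus.

\medskip
\noindent\emph{Step 6. $|C|$ is prime to $p\,|Z(\mathbf G^\sigma)|$, and $a$ lies in no proper parabolic subgroup.}

Suppose that $p$ divides $|C|$. Then $p$ is odd, and every parabolic subgroup other than a Borel subgroup has order divisible by $4$. By (\ref{Four}), $G$ is $\PSL(2,q)$, $\PSU(3,q)$ or ${}^2G_2(q)$. Let $U\le C$ be a Sylow $p$-subgroup and $B=N_G(U)\le D$. Then $a\in C_G(U)=Z(U)$, and $a$ has at most two $B$-conjugates. The $B$-orbits on $Z(U)\setminus\{1\}$ have length $(q-1)/2$ in the first case and $q-1$ in the others. This leaves $\PSL(2,5)$, excluded by our convention, and $\PSU(3,3)$, where $|B|=216$ contradicts (\ref{Four}).

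Let $r$ be an odd prime dividing $|Z(\mathbf G^\sigma)|$. If $l=2$, then $r=3$ and $G$ contains $3^2{:}Q_8$. Otherwise $G$ is linear, unitary or of type $E_6$ or ${}^2E_6$, and $l\ge4$. Then $\mathbf G^\sigma$ has a maximal torus $(q\mp1)^l$ whose Sylow $r$-subgroup is not central and whose normalizer involves the full Weyl group. In both cases (\ref{Four}) shows that $r\nmid|C|$.

If $a$ lies in a proper parabolic subgroup $P$, then $P\le D$. So $A$ and $O_p(P)$ are normal subgroups of $P$ of coprime orders. They commute, and $p$ divides $|C|$, a contradiction.

\medskip
\noindent\emph{Step 7. $l=1$.}

Let $\tilde a\in\mathbf G^\sigma$ be a preimage of $a$. It is semisimple, so its centralizer $\mathbf T$ in $\mathbf G$ is connected and reductive. As $p\nmid|\mathbf T^\sigma|$, it is a maximal torus. Let $W=N_{\mathbf G}(\mathbf T)/\mathbf T$, so that $W^\sigma\cong N_{\mathbf G}(\mathbf T)^\sigma/\mathbf T^\sigma$. The image of $N_{\mathbf G}(\mathbf T)^\sigma$ in $G$ is a proper subgroup containing $a$, so it lies in $D$. If $y\in\mathbf G^\sigma$ maps into $C$, then $[\tilde a,y]$ is central of order dividing $|A|$, so $y\in\mathbf T$ by Step~6. Therefore $|W^\sigma|\le2$.

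On $E=X(\mathbf T)\otimes\R$, the map $\sigma$ acts as a positive multiple of a transformation $\phi$ of finite order which normalizes $W$, and $W^\sigma=C_W(\phi)$. The order $e$ of $\phi$ modulo $W$ is at most $3$, and $e=3$ only if $l=4$. A non-zero vector fixed by $\phi$ would define a proper $\sigma$-stable parabolic subgroup containing $\mathbf T$. So $1$ is not an eigenvalue of $\phi$.

By a theorem of Steinberg \cite[Theorem~5.1.4]{GPf}, the $W$-modules $\Lambda^iE$, $0\le i\le l$, are absolutely irreducible and pairwise non-isomorphic. Twist them by the $e$ linear characters of $W\GEN\phi/W$ and apply the second orthogonality relation in $W\GEN\phi$. This gives
$$e\sum_{i=0}^l|\operatorname{tr}\Lambda^i\phi|^2\le|C_{W\GEN\phi}(\phi)|=e\,|W^\sigma|\le2e.$$
The terms $i=0$ and $i=l$ equal $1$, so the others vanish. Hence $\phi$ has characteristic polynomial $X^l+1$ and order $2l$. Since $\phi^e\in W^\sigma$, we get $l\le e$, and so $l\le2$. If $l=2$, then $\phi$ is a rotation and commutes with all the rotations in $W$, of which there are at least three. Thus $l=1$.

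So $G=\PSL(2,q)$, and $a$ has no fixed point by Step~6. This proves Theorem~\ref{Critical}.\qed

\section{Strategy}\label{SecStrategy}

For a root of unity $\xi\ne1$ put
$$f_k(\xi)=\frac{|1-\xi^k|}{|1-\xi|},$$
and put $f_k(1)=1$. Since $u_{k,m}(a)^j=u_{k,jm}(a)$, we may and do assume for every Bass unit that $m$ is a multiple of twice the order $N$ of $a$. Then the character $a\mapsto\xi$ of $\GEN a$ takes the value $f_k(\xi)^m$ at $u=u_{k,m}(a)$. In particular, for fixed $m$ the unit $u$ depends only on $\pm k$ modulo $N$, it equals $1$ if $k\equiv\pm1$, and it commutes with $D_G(a)$.

This proves (1)$\Rightarrow$(2) in Theorem~\ref{Main}, and (3)$\Rightarrow$(1) is clear. It remains to construct the companions under hypothesis (2). From now on $u=u_{k,m}(a)$ with $k\not\equiv\pm1\bmod N$. In particular $N\ge5$.

We may pass to any subgroup containing $a$, so it is enough to treat the three types in Theorem~\ref{Critical}. We may also look for a Bass or bicyclic companion in a quotient $\overline G$. Indeed, $u$ maps to $u_{k,m}(\overline a)$, and every Bass or bicyclic unit of $\Z\overline G$ has a positive power that is the image of a unit of the same kind in $\Z G$.

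The first lemma should be compared with \cite[Lemma~3.5]{GP}.

\begin{lemma}\label{Eigen}
Let $k$ be prime to $N$ with $k\not\equiv\pm1\bmod N$. If $\xi$ has order $N$ and $\eta^N=1$, then $f_k(\eta)=f_k(\xi)$ only if $\eta=\xi^{\pm1}$.
\end{lemma}

\begin{proof}
The function $f_k^2$ commutes with Galois automorphisms. So we may assume that $\xi=e^{2\pi i/N}$, $2\le k\le N/2$ and $\eta=\xi^j$ with $0\le j\le N/2$. Put $[x]=\sin(\pi x/N)/\sin(\pi/N)$. Then $f_k(\xi)=[k]>1=f_k(1)$, and it suffices to show that $|[jk]|<[j][k]$ for $j\ge2$.

The function $t\mapsto\log[e^t]$ vanishes at $0$. It is strictly concave on $[0,\log N)$, because $\theta\cot\theta$ decreases on $(0,\pi)$. Hence $[xy]<[x][y]$ whenever $x,y>1$ and $xy<N$. This settles the case $jk\le N/2$. Otherwise choose real numbers $1<x\le j$ and $1<y\le k$ with $xy=N/2$. Then $|[jk]|\le[N/2]<[x][y]\le[j][k]$.
\end{proof}

Next comes a form of the ping-pong argument of Tits \cite{Ti}, close to the versions of Gon\c{c}alves and Passman \cite{GP}. Let $S$ be an automorphism of a finite dimensional real vector space $V$. We say that $S$ has \emph{limits} $E_+,E_-\ne0$ if suitable real multiples of $S^i$ tend to $E_\pm$ as $i\to\pm\infty$. If $S$ is diagonalizable with positive eigenvalues, then the spectral projections for its largest and smallest eigenvalues are limits. If $\tau\ne0=\tau^2$, then $1+\tau$ has limits $\tau,\tau$.

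\begin{lemma}\label{PingPong}
Let $S,T\in\GL(V)$ have infinite order and limits $E_\pm$ and $F_\pm$ respectively, with $F_\pm$ singular. If $F_\alpha E_\beta$ is injective on $\im F_\gamma$ for all signs $\alpha,\beta,\gamma$, then $T$ is a free companion of $S$.
\end{lemma}

\begin{proof}
Let $X$ be the union of the subspaces of the projective space of $V$ defined by $\im F_+$ and $\im F_-$. Choose a compact neighborhood $K$ of $X$ that avoids the kernels of all $F_\alpha E_\beta$, and a point $y\in K\setminus X$. As $j\to\alpha\infty$ and $i\to\beta\infty$, the maps $T^jS^i$ converge uniformly on $K$ to $F_\alpha E_\beta\colon K\to X$. So there is $n$ such that $T^jS^iK\subseteq K\setminus\{y\}$ whenever $|i|,|j|\ge n$. No non-empty product of such maps is the identity. Every non-trivial reduced word in $S^n,T^n$ is conjugate to such a product or to a non-zero power of $S$ or $T$.
\end{proof}

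In the rest of the section $V$ is an irreducible complex representation of $G$ with an invariant hermitian product, so that $u$ is positive definite on $V$. We view $V$ as a vector space over $\K$, where either $\K=\C$, or $\K=\HH$ and $V$ has a $G$-invariant quaternionic structure. A \emph{line} is a $\K$-subspace of dimension one. The spectral projections of $u$ are real polynomials in $u$, so they are $\K$-linear. We write $V^L$ for the fixed space of $L\le G$.

The use of a bicyclic unit $1+\tau$ with $\tau$ of rank one, and of a quotient space adapted to it, comes from \cite{GGR}. There, a single element $h$ both conjugates $u$ and defines the bicyclic unit, which leads to an inequality between orbit counts. We choose these two elements independently, in the next two results, and no counting is needed.

\begin{lemma}\label{Line}
Suppose that $V^L$ is a line which is not $u$-invariant. Then $u$ has a free companion of the form (\ref{General}). If $L$ is cyclic, this companion can be taken to be bicyclic.
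\end{lemma}

\begin{proof}
Let $\pi=\widehat L/|L|$ be the orthogonal projection onto $V^L$. Any generating set of $L$ contains an element $g$ with $(g\inv-1)u\pi\ne0$. If $L$ is cyclic, we take $g$ to be a generator. Taking adjoints gives $\pi u(g-1)\ne0$. The lines $hV^L$, $h\in G$, span $V$, so $\pi u(g-1)h\pi\ne0$ for some $h$. Let $\tau=(g-1)h\widehat L$. On $V$, the image of $\tau$ is a line $\ell$ and $\ker\tau=\ker\pi$. Thus $\tau^2=0$ and $\tau u\tau\ne0$.

Let $E$ run over the spectral projections of $u$, and let $I$ be the set of those with $\tau E\tau\ne0$. Then $I$ is non-empty, and $|I|\ge2$ because $\sum_E\tau E\tau=0$. Put
$$W=\bigoplus_EE\ell\quad\text{and}\quad W_0=\bigoplus_{E\notin I}E\ell.$$
Both spaces are invariant under $u$ and $\tau$, because $\ell\subseteq W$ and $\tau W_0=0$. For $E\in I$, the map $\tau E$ sends $\ell$ bijectively onto itself and annihilates $W_0$. So $\ell$ embeds in $W/W_0$ as the image of $\tau$. The spectral projections of $u$ on $W/W_0$ are induced by the members of $I$. Therefore Lemma~\ref{PingPong} applies to $u$ and $1+\tau$ acting on $W/W_0$.
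\end{proof}

\begin{proposition}\label{Criterion}
Suppose that
\begin{enumerate}
\item[(a)] $a$ has on $V$ an eigenvalue $\xi$ of order $N$, and an eigenvalue other than $\xi^{\pm1}$;
\item[(b)] every proper subgroup containing $a$ has index greater than $\dim_\K V$;
\item[(c)] $V^L$ is a line for some $L\le G$.
\end{enumerate}
Then $u$ has a free companion of the form (\ref{General}), and a bicyclic one if $L$ is cyclic.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Line} to the conjugates of $L$. We are done unless all the lines $xV^L$, $x\in G$, are $u$-invariant. In that case every $G$-conjugate of $u$ acts by a real scalar on each of these lines, and the lines span $V$. So $V$ is the direct sum of the common eigenspaces $V_1,\dots,V_c$ of the conjugates of $u$, and $G$ permutes these transitively.

By (a) and Lemma~\ref{Eigen}, $c>1$, and the sum of the $\xi^{\pm1}$-eigenspaces of $a$ is an eigenspace of $u$. This eigenspace contains some $V_i$. For $0\ne w\in V_i$ we have
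$$aw+a\inv w=(\xi+\xi\inv)w\ne0,$$
since $N\ne4$. Hence $aV_i=V_i$. The stabilizer of $V_i$ is then a proper subgroup of index $c\le\dim_\K V$ containing $a$, contrary to (b).
\end{proof}

\section{Types I and II}\label{SecSolvable}

\begin{lemma}\label{TypeI}
In type {\rm I}, $u$ has a Bass or bicyclic free companion.
\end{lemma}

\begin{proof}
Let $s=[G:C]$, and let $h$ be an element of prime power order generating $G$ modulo $C$. There is a linear character $\chi$ of $C$ such that $\xi=\chi(a)$ has order $N$ and $\chi(a^h)\ne\xi^{\pm1}$. This is clear if $a^h\in\GEN a$. Otherwise, the values at $a^h$ of the extensions of $a\mapsto\xi$ fill a coset of a non-trivial group of roots of unity, and $\{\xi,\xi\inv\}$ is not such a coset because $N\ne4$.

If $s=2$ we adjust $h$ within its coset, no longer insisting on prime power order. Since $(ha)^2=h^2a^ha$ and $\chi(a^ha)\ne1$, we can arrange that $\chi(h^2)\ne-1$. If $\chi(h^2)$ then has odd order $j$, we replace $h$ by $h^j$. So $\chi(h^2)$ is either $1$ or of even order at least $4$.

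The representation $V$ induced from $\chi$ is irreducible, because $\chi^h\ne\chi$ and, if $s=4$, the element $h^2$ inverts $a$. In the basis $w_i=h^i\otimes1$, $0\le i<s$, the unit $u$ is diagonal. Its eigenvalues on $w_0$ and $w_1$ differ, by Lemma~\ref{Eigen}. The eigenvalues of $h$ are the $s$-th roots $\mu$ of $\chi(h^s)$, with eigenvectors $y_\mu=\sum_i\mu^{-i}w_i$. If $\chi(h^s)=1$, then $V^{\GEN h}=\C y_1$ is not $u$-invariant and Lemma~\ref{Line} applies. Assume that $\chi(h^s)\ne1$.

Let $s$ be odd. Then $h$ has odd order, and no two of the $\mu$ are mutually inverse. So a Bass unit $v=u_{2,m'}(h)$ has the $s$ distinct eigenvalues $|1+\mu|^{m'}$, and its limits are orthogonal projections onto lines $\C y_\mu$. A limit $E$ of $u$ is the projection onto the span of the $w_i$ with $i$ in a non-empty proper subset $I$ of $\{0,\dots,s-1\}$. Since $s$ is prime,
$$\langle Ey_\mu,y_{\mu'}\rangle=\sum_{i\in I}(\mu'/\mu)^i\ne0$$
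for all $\mu,\mu'$. Hence Lemma~\ref{PingPong} applies to $u$ and $v$.

Let $s$ be $2$ or $4$, and fix $\mu$. Its order $M$ is a multiple of $4$ and is at least $8$. Choose $k'$ prime to the order of $h$ with $k'\not\equiv\pm1\bmod M$, and let $v=u_{k',m'}(h)$. By Lemma~\ref{Eigen}, $v$ has different eigenvalues on $y_\mu$ and $y_{-\mu}$. Since $h^2$ commutes with $u$, the vectors $y_\mu\pm y_{-\mu}$ are eigenvectors of $u$ with different eigenvalues. So Lemma~\ref{PingPong} applies on the plane $\C y_\mu+\C y_{-\mu}$.
\end{proof}

For type II we begin with the case of an abelian normal subgroup.

\begin{lemma}\label{Affine}
Let $G=P\rtimes\GEN a$, where $a$ acts irreducibly and non-trivially on the elementary abelian $p$-group $P$. Then $u$ has a Bass or bicyclic free companion.
\end{lemma}

\begin{proof}
Let $s$ be the order of the automorphism induced by $a$. Then $s$ divides $|P|-1$ and $a^s$ is central. Passing to quotients, we may assume that $k\equiv\pm1\bmod N/r$ for every prime $r\mid N/s$.

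Fix $\xi$ of order $N$ and a character $\psi\ne1$ of $P$. Let $V$ be induced from the character of $P\times\GEN{a^s}$ that extends $\psi$ and maps $a^s$ to $\xi^s$. It is irreducible, with orthonormal basis $w_i=a^i\otimes1$, $0\le i<s$. The eigenvalues of $a$ form the set $\Omega=\{\eta:\eta^s=\xi^s\}$, with eigenvectors $y_\eta=\sum_i\eta^{-i}w_i$. If $N=s$, then Proposition~\ref{Criterion} applies with $L=\GEN a$, which is maximal of index $|P|>s$. So assume that $N>s$.

By Lemma~\ref{Eigen}, $u$ is not scalar on $V$. We claim that the images of its limits $E_\pm$ are lines, for a suitable $\K$. This is clear if $s=2$, so let $s\ge3$. Take a prime $r\mid N/s$. Changing the sign of $k$ modulo $N$ if necessary, we have $k\equiv1\bmod N/r$. Then $\zeta=\xi^{k-1}$ has order $r$, and for $\eta\in\Omega$
$$f_k(\eta)=|\Phi(\eta)|,\qquad\text{where }\Phi(\eta)=\frac{1-\zeta\eta}{1-\eta}.$$
The M\"obius transformation $\Phi$ maps the unit circle onto a straight line through $0$. So if $f_k(\eta)=f_k(\eta')$ for distinct $\eta,\eta'\in\Omega$, then $\Phi(\eta)=-\Phi(\eta')$, that is,
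\begin{equation}\label{Coincidence}
(1+\zeta)(\eta+\eta')=2(1+\zeta\eta\eta').
\end{equation}
If there is no such pair, the claim holds with $\K=\C$. Suppose there is one.

If $r$ is odd, then $1+\zeta$ is a unit. So $(\eta+\eta')/2$ is an algebraic integer all of whose conjugates have modulus less than $1$. Hence $\eta'=-\eta$, $\zeta\eta^2=1$ and $f_k(\eta)=1$. Thus $1$ is the only multiple eigenvalue of $u$. We have $|\Phi|<1$ on one of the open half circles with ends $\pm\eta$, and $|\Phi|>1$ on the other. Both meet $\Omega$, as $s\ge3$. So the largest and smallest eigenvalues of $u$ are simple.

If $r=2$, then (\ref{Coincidence}) says that $\eta'=\eta\inv$. Hence $N=2s$, and the eigenspaces of $u$ have complex dimension at most $2$. Moreover $s$ is even, since otherwise $k\equiv1\bmod N$. The element $t=a^{s/2}$ inverts $P$, and $t^2$ acts as $-1$. So $V$ is induced from a representation $P\GEN t\to\SU(2)$, and the claim holds with $\K=\HH$.

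By the claim and Lemma~\ref{PingPong}, the Bass unit $xux\inv$ is a free companion of $u$ provided that the four operators $E_\alpha xE_\beta$ are non-zero. (Their adjoints $E_\beta x\inv E_\alpha$ are then non-zero too.) For $x\in P$ we have
$$\langle xy_\eta,y_{\eta'}\rangle=c(\eta'/\eta,x),\qquad\text{where }c(\theta,x)=\sum_{i=0}^{s-1}\theta^i\psi(x^{a^i}).$$
Choose $\eta_\pm\in\Omega$ with $y_{\eta_\pm}\in\im E_\pm$, and put $\theta=\eta_+/\eta_-$. The vectors $xy_{\eta_-}$, $x\in P$, span $V$, so $c(\theta,x)\ne0$ for some $x\in P$. As $p\nmid s$, the number $c(\theta\inv,x)$ is a Galois conjugate of $c(\theta,x)$, and so it is non-zero as well. Finally $c(1,x)\ne0$, because it is congruent to $s$ modulo a prime above $p$.
\end{proof}

\begin{lemma}\label{TypeII}
In type {\rm II}, either $u$ has a Bass or bicyclic free companion, or $u$ is exceptional and has a free companion of the form (\ref{General}).
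\end{lemma}

\begin{proof}
Let $s$ be the order of $aZ$, which is prime to $p$. The preimage of $\overline P$ in $G$ is nilpotent. Let $Q$ be its Sylow $p$-subgroup. Then $Q$ is normal in $G$, and $a$ induces on it an automorphism of order $s$. The group $Q'$ is central of exponent dividing $p$, so $aQ'$ has order $N$ or $N/p$.

By coprime action, $Q/Q'=P\times(Q\cap Z)/Q'$, where $P=[Q/Q',a]$ is isomorphic to $\overline P$ as an $\GEN a$-module. If $k\not\equiv\pm1$ modulo the order of $aQ'$, we apply Lemma~\ref{Affine} to $P\rtimes\GEN{aQ'}$. Otherwise (E1) and (E2) hold, and $4\mid N$ if $p=2$. We assume this from now on.

Let $V$ be an irreducible representation in which $a$ has an eigenvalue $\xi$ of order $N$. By (E2), $Q'$ acts non-trivially, by scalars. So commutation on $V$ defines a non-zero $a$-invariant alternating form on $\overline P$. It is non-degenerate by irreducibility, and we write $|\overline P|=p^{2d}$. The eigenvalues of $a$ on $\overline P$ form a Frobenius orbit of length $2d$ which is closed under inversion. Hence $p$ has order $2d$ modulo $s$, and $s\mid p^d+1$. In particular, (E3) holds unless $d=1$.

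By non-degeneracy, an irreducible character of $QZ$ lying over the central character of $V$ vanishes outside $Z$. So it is unique and has degree $p^d$. As $G/QZ$ is cyclic, $V$ is an extension of it. Thus $\dim V=p^d<[G:D]$, which is condition (b) of Proposition~\ref{Criterion} with $\K=\C$.

Every element of $\overline P$ is represented by a commutator $x=y\inv y^a$ with $y\in Q$. In particular, $a$ is not scalar on $V$. Also, $\xi\inv$ is not an eigenvalue of $a$, because $a^s$ is scalar and $N\nmid2s$. This gives condition (a).

Since $y^p$ is central, the commutator $x$ satisfies $x^p=[y^a,y\inv]^{p(p-1)/2}$. This is $1$ if $p$ is odd. If $p=2$, then $x^2$ acts as $\pm1$, and we may multiply $x$ by the central element $a^{N/4}$, which acts as $\pm\sqrt{-1}$. So a basis of a maximal totally isotropic subspace of $\overline P$ lifts to elements $x_1,\dots,x_d$ acting on $V$ as commuting operators of order $p$. Let $L=\GEN{x_1,\dots,x_d}$. It acts through an elementary abelian group of order $p^d$ whose non-trivial elements have trace $0$. Hence $V^L$ is a line, and Proposition~\ref{Criterion} applies. If $d=1$ then $L$ is cyclic, and if $d>1$ then $u$ is exceptional.
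\end{proof}

\section{Type III}\label{SecLinear}

In type III we have $[G:D]=q(q-1)/2$, and $C/Z$ is a cyclic group acting semiregularly on the projective line. The first lemma covers the groups left open in \cite{GGR}. For odd $q$ it uses the same representation and the same element $g$ as that paper.

\begin{lemma}\label{Projective}
Let $G$ be $\PSL(2,q)$ or $\PGL(2,q)$, and let $a$ be a critical element lying in a non-split torus $C$. Then $u$ has a bicyclic free companion.
\end{lemma}

\begin{proof}
Since $N\ge5$ divides $q+1$, we have $q\ge4$, and so $q+1<q(q-1)/2$.

If $q$ is odd, let $V$ be the space of functions with sum zero on the projective line. It is irreducible of dimension $q$. An element $g\in C$ of order $(q+1)/2$ has two orbits, so $\dim V^{\GEN g}=1$.

If $q$ is even, let $V$ be induced from a non-trivial linear character of a Borel subgroup. It is irreducible of dimension $q+1$, and its restriction to $C=\GEN g$ is the regular representation. Again $\dim V^{\GEN g}=1$.

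In both cases every $N$-th root of unity other than $1$ is an eigenvalue of $a$. So Proposition~\ref{Criterion} applies with $\K=\C$ and $L=\GEN g$.
\end{proof}

\begin{lemma}\label{TypeIII}
In type {\rm III}, $u$ has a bicyclic free companion.
\end{lemma}

\begin{proof}
Put $\overline G=G/Z$. By Lemma~\ref{Projective} we may assume that $k\equiv\pm1$ modulo the order of $aZ$. By (\ref{Real}) this order is $N/2$. It is even, since otherwise $k\equiv\pm1\bmod N$. Therefore $q$ is odd and $z=a^{N/2}\in Z\cap G'$.

Embed $\overline G$ in $\PSL(2,q^2)$ in the natural way, and let $\widetilde G$ be its preimage in $\SL(2,q^2)$. We first reduce to the case $G=\widetilde G$. Choose a character $\lambda$ of $Z$ of $2$-power order with $\lambda(z)=-1$. Pushing out $G$ along $\lambda$, and $\widetilde G$ along $\{\pm1\}\subset\C^*$, gives two central extensions of $\overline G$ by $\C^*$. Neither splits, because $-1$ lies in both derived subgroups. Their classes lie in the $2$-part of $H^2(\overline G,\C^*)$. This embeds in the Schur multiplier of a dihedral Sylow $2$-subgroup, which has order $2$. So the two extensions are equivalent. We obtain a homomorphism $\rho$ from $G$ to the central product $\C^*\widetilde G$ which induces the identity on $\overline G$ and maps $z$ to $-1$.

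Write $\rho(a)=c\tilde a$ with $c\in\C^*$ and $\tilde a\in\widetilde G$, and let $t\in D\setminus C$. Then $\rho(t)$ conjugates $\tilde a$ to $\pm\tilde a\inv$. The sign is $+$, because $aZ$ is not an involution and so $\tilde a$ has non-zero trace. As $t$ inverts $a$, it follows that $c=\pm1$. By (\ref{TI}), $\rho(G)=\widetilde G$, and $\rho$ is injective on $\GEN a$. So we may assume that $G=\widetilde G$. We now verify the hypotheses of Proposition~\ref{Criterion} with $\K=\HH$.

If $q=3$, then $G$ is the binary octahedral subgroup of $\SU(2)$ and $N=8$. The representation $V=\operatorname{Sym}^3\C^2$ is irreducible and quaternionic, and $\dim_\HH V=2<3=[G:D]$. The eigenvalues of $a$ are the four roots of unity of order $8$. The fixed space of an element of order $3$ has complex dimension $2$, so it is a line.

Let $q\ge5$ and $H=\SL(2,q)$, so that $[G:H]\le2$. Choose $\epsilon=\pm1$ with $q-\epsilon\equiv2\bmod4$. Let $\vartheta$ be a faithful character of a cyclic torus of $H$ of order $q+\epsilon$. By the character table of $\SL(2,q)$, there is a real-valued irreducible character $Y$ of $H$, invariant under $\GL(2,q)$, with the following values: $Y(\pm1)=\pm(q-\epsilon)$; on the non-central elements of that torus, $Y=-\epsilon(\vartheta+\overline\vartheta)$; and on the non-central elements of a torus of order $q-\epsilon$, $Y=0$. Let $V$ afford an extension of $Y$ to $G$.

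An element of $G\setminus H$ has the form $x/\sqrt{\det x}$ with $x\in\GL(2,q)$. It is conjugate in $G$ to its inverse, since $x$ is similar to $(\det x)x\inv$. So the character of $V$ is real-valued. It is not afforded by a real representation: $H$ contains a quaternion group whose center acts as $-1$, and this would force $4\mid\dim_\C V$. Thus $V$ is quaternionic, and $\dim_\HH V=(q-\epsilon)/2<[G:D]$. This gives (b).

Let $g\in H$ have the odd order $(q-\epsilon)/2$. Then $Y$ restricts to twice the regular character of $\GEN g$. So $V^{\GEN g}$ is a line, which gives (c).

The values above also show that the restriction of $Y$ to a torus of order $q+1$ contains every linear character that is non-trivial on $-1$. Hence $V$ contains a character of $\GEN a$ which is faithful on $\GEN a\cap H$. As this subgroup has even order and index at most $2$, the character is faithful on $\GEN a$. Let $\xi$ be its value at $a$. If $a$ had no eigenvalue other than $\xi^{\pm1}$, then by (\ref{TI}) the algebra $\operatorname{End}_\C(V)$ would be generated by two idempotents. This is impossible, as $\dim_\C V>2$. So (a) holds.
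\end{proof}

Theorem~\ref{Critical} and Lemmas~\ref{TypeI}, \ref{TypeII} and \ref{TypeIII} complete the proof of Theorem~\ref{Main}, and hence of Corollary~\ref{Cor}.

\end{document}
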